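# Sharp partial coloring for convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rothvoss showed that if a symmetric convex set $K\subseteq\mathbb R^n$ has Gaussian measure at least $e^{-n/500}$, then one can efficiently find a point of $K\cap[-1,1]^n$ with $n/9000$ coordinates equal to $\pm1$. We determine the optimal fraction for every exponent and attain it in randomized polynomial time. Under Rothvoss's hypothesis the fraction is $0.710\ldots$, and it stays positive down to the sharp threshold $(0.6826\ldots)^n$. When $K$ may be dilated, we determine the optimal dilation, up to a universal constant, for any number of uncolored coordinates. This second result contains both the partial coloring theorem and the constructive Banaszczyk theorem for symmetric sets.

## 1. Introduction

Throughout, $K=-K$ is closed and convex with gauge $\|\cdot\|_K$. We write $\gamma_n$ for the standard Gaussian measure and $g$ for a standard normal variable. A coordinate of $y\in[-1,1]^n$ is *colored* if it equals $\pm1$. Let $\operatorname{col}(y)$ be the number of colored coordinates, and let $\operatorname{fr}(y)=n-\operatorname{col}(y)$.

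### Previous results

- Gluskin [Gl] and Giannopoulos [Gi] proved nonconstructively that exponentially small measure suffices for a partial coloring. In the form given in [BN, Lemma 3.11], measure $2^{-n/4}$ gives $n/10$ colored coordinates.
- Rothvoss [Ro] efficiently colors $n/9000$ coordinates when $\gamma_n(K)\ge e^{-n/500}$. Eldan and Singh [ES] gave another algorithm, also for small constants.
- Reis and Rothvoss [RR, Theorem 6] allow measure $e^{-an}$ for any constant $a$, any starting point, and a subspace of dimension $\beta n$. They color $(\beta-\eta)n$ coordinates after dilating $K$ by an unspecified constant $C(a,\beta,\eta)$. This is the version used in recent work such as [AS, Re].
- For measure at least $1/2$, Banaszczyk [Ba] fully colors any family of unit vectors into $5K$. This was made constructive, up to a constant, in [BDGL, DGLN].

The signing theorem behind the recent proof of the Komlós conjecture [GFL] has a different hypothesis, which does not follow from a measure bound $e^{-\delta n}$.

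### New results

For $0\le u\le1$ let $h_u(x)=(|x|-u)_+/(1-u)$, with the conventions $0/0=0$ and $a/0=\infty$ for $a>0$. Define
$$c(\lambda)=-\ln\max_{0\le u\le1}\mathbb E\,e^{-\lambda h_u(g)},\qquad \alpha(\delta)=\sup_{\lambda>0}\frac{c(\lambda)-\delta}{\lambda},$$
and let $\delta_*=-\ln\Pr(|g|\le1)=0.3817\ldots$

**Theorem 1 (the exact tradeoff).** Fix $0<\delta<\delta_*$. Then $\alpha(\delta)\ge\delta_*-\delta>0$, and the following hold.

(a) If $\gamma_n(K)\ge e^{-\delta n}$, one can efficiently find $y\in K\cap[-1,1]^n$ with $\operatorname{col}(y)\ge\alpha(\delta)n-1$.

(b) For every $\alpha>\alpha(\delta)$ and all large $n$, some $K$ with $\gamma_n(K)\ge e^{-\delta n}$ has no point with more than $\alpha n$ coordinates equal to $\pm1$.

For $\delta>\delta_*$, a slightly shrunken cube has no colored coordinate at all. Numerical evaluation of the formula gives:

| $\delta$ | $0^+$ | $1/500$ | $1/21$ | $(\ln2)/4$ |
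|---|---|---|---|---|
| $\alpha(\delta)$ | $0.762$ | $0.710$ | $0.50$ | $0.25$ |

After a constant dilation, the number of uncolored coordinates no longer depends on $n$.

**Theorem 2.** Fix $0<\varepsilon\le1/2$. If $\gamma_n(K)\ge e^{-m}$, one can efficiently find
$$y\in(1+\varepsilon)\sqrt{\pi/2}\,K\cap[-1,1]^n\quad\text{with}\quad\operatorname{fr}(y)\le4m/\varepsilon .$$
The constant $\sqrt{\pi/2}$ is optimal.

Iterating the earlier theorems until $m$ coordinates remain gives a dilation of order $\log(n/m)$. Our last theorem treats arbitrary vectors, starting points and linear constraints.

**Theorem 3.** Let $V\in\mathbb R^{d\times n}$ have columns of Euclidean norm at most $1$. Let $x\in[-1,1]^n$, and let $H\subseteq\mathbb R^n$ be a subspace of codimension at most $r$. Suppose $\gamma_d(K)\ge t^{-k}$, where $k\ge1$ is an integer and $t\ge1$. Then one can efficiently find $y\in(x+H)\cap[-1,1]^n$ with
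$$\operatorname{fr}(y)<r+k\qquad\text{and}\qquad V(y-x)\in C\,t\,(1+r/k)\,K,$$
where $C$ is universal. If $\|V\|_{\rm op}\le1$, the factor $1+r/k$ improves to $\sqrt{1+r/k}$. Both bounds are optimal up to $C$ whenever $t\ge2$ and $r+k\le n$.

The case $k=1$, $r=0$, $t=2$ is the constructive Banaszczyk theorem for symmetric sets. The case $V=I$, $k\approx\eta n$ is the Reis–Rothvoss theorem, with
$$C(a,\beta,\eta)=O\big(e^{a/\eta}\sqrt{1+(1-\beta)/\eta}\,\big).$$

### Conventions and credit

"Efficiently" means by a randomized algorithm, with a membership oracle for $K$, that succeeds with high probability. It uses a number of oracle calls and arithmetic operations polynomial in the dimensions and in $m$, where $e^{-m}$ is the given measure bound. Note that $K$ contains the ball of radius $e^{-m}$.

We use the following standard facts.

- *Prékopa:* marginals of log-concave functions are log-concave.
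- *Anderson:* the $N(0,S)$-measure of $K$ does not decrease when $S$ decreases.
- *Šidák–Khatri:* $K$ and any symmetric slab are nonnegatively correlated under a centered Gaussian.
- *Gibbs:* $\mathrm{KL}(\nu\|\pi)+\int\psi\,d\nu\ge-\ln\int e^{-\psi}d\pi$, where KL is relative entropy.
- In polynomial time one can minimize convex functions and find an ellipsoid $E\subseteq Q\subseteq2n^2E$ for a symmetric body $Q$ [GLS]. One can also approximately sample log-concave densities [LV].

Our potential is a Gaussian relative of the entropic barrier [BE], used in the spirit of stochastic localization [El]. Fixing coordinates one at a time through marginals appears in [ES], where the output may leave the cube. The pivot phases of Section 4 come from the Gram–Schmidt walk [BDGL] and its ridge version [HSSZ].

## 2. The potential

Fix a convex $L$-Lipschitz function $f:\mathbb R^n\to[0,\infty)$. It will be a penalty for leaving the convex set. For $S\succeq0$ and $G\sim N(0,S)$, put
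$$\Lambda_S(z)=-\ln\mathbb E\,e^{-f(z+G)}.$$
This function is $L$-Lipschitz, and it is convex by Prékopa's theorem. It is smooth along the range of $S$. We take gradients along that range, unless $f$ itself is smooth.

For a bounded random vector $W$ of mean zero, define
$$\Phi_S(y;W)=\sup_\theta\Big\{\mathbb E\,\Lambda_S(y+W+S\theta)-\tfrac12\theta^TS\theta\Big\},\qquad\Phi_S(y)=\Phi_S(y;0).\tag{1}$$
Section 3 uses only $W=0$. The objective is concave in $\theta$, because
$$\Lambda_S(z+S\theta)-\tfrac12\theta^TS\theta=-\ln\mathbb E\,e^{\langle\theta,G\rangle-f(z+G)}.\tag{2}$$
In particular, $S(\nabla^2\Lambda_S)S\preceq S$.

Call $z$ a *center* of $y$ if $y=z-S\theta$ with $\theta=\mathbb E\nabla\Lambda_S(z+W)$. A center exists, by Brouwer's theorem on the ball $|\theta|\le L$. Its $\theta$ is stationary in (1), so
$$\Phi_S(y;W)=\mathbb E\,\Lambda_S(z+W)-\tfrac12\theta^TS\theta.\tag{3}$$

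**Lemma 4.**

(i) $\Phi_S(y;W)$ is convex and $L$-Lipschitz in $y$, and it is at least $\Phi_S(y)$. If $f(x+\cdot)$ is even, then $\Phi_S(x)=\Lambda_S(x)$.

(ii) Let $W=0$ and let $z$ be a center of $y$. The probability measure $\nu\propto e^{-f}dN(z,S)$ has mean $y$. Every $\nu'$ on $y+\operatorname{range}S$ with mean $y'$ satisfies
$$\textstyle\int f\,d\nu'+\mathrm{KL}(\nu'\|N(y,S))=\Phi_S(y)+\langle\theta,y'-y\rangle+\mathrm{KL}(\nu'\|\nu).\tag{4}$$
Thus $\Phi_S(y)$ is the minimum of the left side over all $\nu'$ with mean $y$.

(iii) If $0\preceq S'\preceq S$, then $f(y)\le\Phi_{S'}(y)\le\Phi_S(y)$.

*Proof.* Part (i) follows from (1) and Jensen's inequality. In the even case, $x$ is its own center.

For (ii), the mean of $\nu$ is $z-S\nabla\Lambda_S(z)=y$. By (2), the logarithm of $d\nu/dN(y,S)$ at $x$ is $\langle\theta,x-y\rangle-f(x)+\Phi_S(y)$. This gives (4).

For (iii), approximate $f$ uniformly by Gaussian convolutions. We may then assume that $f$ is smooth with bounded derivatives. Let $S$ and $W$ vary smoothly with a parameter. The supremum in (1) may be restricted to $|\theta|\le L$, so it is Lipschitz in the parameter. Almost everywhere, its derivative equals that of the objective at any maximizer.

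The heat equation gives $\dot\Lambda=\frac12\langle\dot S,\nabla^2\Lambda-\nabla\Lambda\nabla\Lambda^T\rangle$. Using the maximizer $\theta=\mathbb E\nabla\Lambda$, we get
$$\dot\Phi=\tfrac12\big\langle\dot S,\ \mathbb E\nabla^2\Lambda-\operatorname{Cov}(\nabla\Lambda)\big\rangle+\mathbb E\langle\nabla\Lambda,\dot W\rangle,\tag{5}$$
with derivatives evaluated at $z+W$. For $W=0$ and $\dot S\preceq0$, this is nonpositive. Finally, $\Phi_0=f$. ∎

**Computing centers.** In our applications, $L$, $\|S\|$, $|W|$ and the values of $f$ on the cube are polynomially bounded. The vector $S\nabla\Lambda_S(z)$ equals $z$ minus the mean of the log-concave measure $\propto e^{-f}dN(z,S)$. It can therefore be estimated by sampling.

In the variable $S^{1/2}\theta$, the objective in (1) is concave, has a $1$-Lipschitz gradient, and has a polynomially bounded maximizer. So gradient ascent finds, in time $\operatorname{poly}(n,1/\eta)$, a point $z=y+S\theta$ such that
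$$\tilde y:=z-S\,\mathbb E\nabla\Lambda_S(z+W)\quad\text{satisfies}\quad|\tilde y-y|\le\eta .$$
Thus we can compute an *exact* center of a point $\tilde y\in y+\operatorname{range}S$ within distance $\eta$ of $y$. All potentials below are polynomially bounded, so sampling failures of exponentially small probability have negligible effect on their expectations.

## 3. Proofs of Theorems 1 and 2

Call constants $\sigma\in[1,2]$, $\lambda\in(0,1]$ and $c\ge0$ *admissible* if
$$c\le\min\Big\{\lambda,\frac1{2\sigma^2}\Big\}\qquad\text{and}\qquad Z(\lambda,u):=\mathbb E\,e^{-\lambda h_u(\sigma g)}\le e^{-c}\quad\text{for all }u\in[0,1].$$
Fix such constants and write $\mathcal N=N(0,\sigma^2)$.

**Proposition 5.** If $\mathcal N^n(K)\ge e^{-m}$, one can efficiently find $y\in K\cap[-1,1]^n$ with
$$\operatorname{col}(y)\ge\frac{cn-m}{\lambda}-\frac1{10}.$$

### 3.1 One dimension

**Lemma 6.** Let $\xi$ be an integrable real random variable with $|\mathbb E\xi|\le1$. There is a function $T\in\{-1,0,1\}$ of $\xi$ and independent randomness such that
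$$\mathbb E[\xi\mid T=\pm1]=\pm1,\qquad\big|\mathbb E[\xi\mid T=0]\big|\le1,$$
whenever these events have positive probability. Moreover, every $\xi'$ coupled with $\xi$ satisfies
$$\lambda\Pr(T\ne0)+\mathrm{KL}(\xi'\|\mathcal N)\ge c-3\sqrt{\mathbb E|\xi-\xi'|}.\tag{6}$$

*Proof.* Write $\xi=\phi(U)$ with $\phi$ nondecreasing and $U$ uniform on $(0,1)$. Let $p_+,p_-\in[0,1]$ be the largest numbers such that
$$\int_{1-p_+}^1(\phi-1)\ge0,\qquad\int_0^{p_-}(\phi+1)\le0 .$$

*Case 1: $p_++p_-\ge1$.* Put $p=(1+\mathbb E\xi)/2$. Either $p_+\ge p$ or $p_-\ge1-p$, and by symmetry we assume the former. The event $B=\{U>1-p\}$ has $\mathbb E(\xi-1)1_B\ge0$. An independent event of probability $p$ satisfies the reverse inequality.

Mixing the two gives an event $B$ with $\Pr(B)=\mathbb E\xi1_B=p$. Then $\mathbb E\xi1_{B^c}=-(1-p)$. Set $T=1$ on $B$ and $T=-1$ otherwise. Inequality (6) holds because $c\le\lambda$.

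*Case 2: $p_++p_-<1$.* Both integrals above now vanish. Set $T=-1$ if $U\le p_-$, set $T=1$ if $U\ge1-p_+$, and set $T=0$ otherwise. By maximality of $p_\pm$, we have $|\phi|\le1$ on the middle interval. This gives the conditional means.

Let $a\le b$ be the infimum and supremum of $\phi$ on the middle interval. Then $\mathbb E(\xi-b)_+=p_+(1-b)$ and $\mathbb E(a-\xi)_+=p_-(1+a)$. Hence
$$\Pr(T\ne0)\ge\mathbb Eh(\xi),\qquad\text{where}\quad h(x)=\frac{(x-b)_+}{1-b}+\frac{(a-x)_+}{1+a}.$$

Put $u=(b-a)/2$. For each $v\ge0$, the intervals $\{h\le v\}$ and $\{h_u\le v\}$ have the same length, and the second is centered. Therefore $\int e^{-\lambda h}d\mathcal N\le Z(\lambda,u)\le e^{-c}$.

Let $\psi\le\lambda h$ be obtained by capping the two slopes of $\lambda h$ at $R$ in absolute value. Then $\int e^{-\psi}d\mathcal N\le e^{-c}+1/R$. Since $c\le1/2$, the Gibbs inequality gives
$$\mathrm{KL}(\xi'\|\mathcal N)+\mathbb E\psi(\xi')\ge c-2/R.$$
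Also, $\mathbb E\psi(\xi')\le\lambda\Pr(T\ne0)+R\,\mathbb E|\xi-\xi'|$. Optimizing over $R$ proves (6). ∎

### 3.2 Proof of Proposition 5

**Step 1: remove thin coordinates.** Suppose $\|e_i\|_K\ge3$. Then every chord of $K$ parallel to $e_i$ has length at most $2/3$. Let $K'$ be the projection of $K\cap\{|x_i|\le1\}$ along $e_i$. By Šidák–Khatri,
$$\mathcal N^n(K)\frac{2e^{-1/2}}{\sigma\sqrt{2\pi}}\le\mathcal N^n(K\cap\{|x_i|\le1\})\le\mathcal N^{n-1}(K')\frac{2/3}{\sigma\sqrt{2\pi}}.$$
Since $3e^{-1/2}>e^{1/2}\ge e^c$, we may replace $(K,n,m)$ by $(K',n-1,m-c)$. This preserves $cn-m$.

Every set obtained by repeating this step is a projection of the original $K$ intersected with coordinate slabs. Convex optimization therefore evaluates its gauge and lifts its interior points. So we may assume $\|e_i\|_K\le4$ for all $i$. We may also assume $m<cn$, since otherwise $y=0$ works.

Put
$$\zeta=\frac{\lambda}{200n},\qquad f(x)=\frac{n+1}{\zeta}\big(\|x\|_K-1+2\zeta\big)_+ .$$
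This function has a polynomial Lipschitz constant. Since $\mathcal N^n((1-2\zeta)K)\ge(1-2\zeta)^n\mathcal N^n(K)$, we have
$$\Phi_{\sigma^2I}(0)\le m+\lambda/50.\tag{7}$$

**Step 2: two inequalities.** For $A\subseteq[n]$, let $I_A$ be the coordinate projection and put
$$F_A(y)=\Phi_{\sigma^2I_A}(y)+\frac{|y_A|^2}{2\sigma^2}.$$
This function is convex. By Lemma 4(ii),
$$F_A(y)=\min\big\{\mathbb Ef(X)+\mathrm{KL}(X_A\|\mathcal N^A):\ \mathbb EX=y,\ X_j=y_j\text{ for }j\notin A\big\}.$$
By Lemma 4(iii), for $j\in A$,
$$F_{A\setminus j}(y)\le F_A(y)-\frac{y_j^2}{2\sigma^2}.\tag{8}$$

Let $X$ attain the minimum, and let $i\in A$. The conditional law of $X$ given $X_i$ is feasible for $F_{A\setminus i}(\mathbb E[X\mid X_i])$. The chain rule for KL and Jensen's inequality therefore give
$$\mathbb E\,F_{A\setminus i}\big(\mathbb E[X\mid T]\big)\le F_A(y)-\mathrm{KL}(X_i\|\mathcal N)\tag{9}$$
for every randomized function $T$ of $X_i$.

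**Step 3: the algorithm.** Start from $y=0$ and $A=[n]$. While $A\ne\emptyset$, perform the following round.

1. Choose $i\in A$, and let $X$ attain $F_A(y)$. Apply Lemma 6 to $X_i$. For each value $\tau$ of positive probability, put $q_\tau=\Pr(T=\tau)$ and $y^\tau=\mathbb E[X\mid T=\tau]$.
2. Consider the polygon of probability vectors $p$ such that $|\sum_\tau p_\tau y^\tau_j|\le1$ for all $j\in A\setminus i$. It contains $q$. Choose a random vertex $p$ with $\mathbb Ep=q$.
3. Move to $y'=\sum_\tau p_\tau y^\tau$ and remove $i$ from $A$. If $p$ is not a point mass, some remaining $j\in A$ has $|y'_j|=1$. Remove one such $j$ as well.

The point stays in the cube, and coordinates outside $A$ never move. We claim that
$$\Gamma=F_A(y)-c|A|-\lambda\,\#\{j\notin A:|y_j|=1\}$$
does not increase in expectation. There are three contributions.

- By convexity and (9), $\mathbb EF_{A\setminus i}(y')\le F_A(y)-\mathrm{KL}(X_i\|\mathcal N)$. Removing $i$ raises $-c|A|$ by $c$.
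- Removing $j$ raises $-c|A|$ by another $c$. By (8), it also lowers $F$ by at least $1/(2\sigma^2)\ge c$. So hitting the boundary of the cube costs nothing.
- The count in the last term grows by at least $p_1+p_{-1}$. Indeed, a colored coordinate leaves $A$ unless $p$ is the point mass at $0$.

By (6) with $\xi'=\xi=X_i$,
$$\mathbb E\,\Delta\Gamma\le c-\mathrm{KL}(X_i\|\mathcal N)-\lambda\Pr(T\ne0)\le0.\tag{10}$$

**Step 4: implementing a round.** Compute a center of a point $\tilde y$ within $\eta$ of $y$, and let $X$ attain $F_A(\tilde y)$. We can sample $X$, and its second moment is polynomially bounded.

Partition $\mathbb R$ into polynomially many intervals so that $Y=\mathbb E[X\mid\text{the interval containing }X_i]$ satisfies $\mathbb E|Y_i-X_i|\le\eta$. Estimate the atoms of $Y$ and their weights by sampling, and translate the estimate to have mean exactly $y$. This gives an explicit finitely supported $\hat Y$ on $y+\mathbb R^A$ that can be coupled with $Y$ so that $\mathbb E|\hat Y-Y|\le3\eta$. Run the round with $\hat Y$ in place of $X$.

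To bound the error, obtain $\bar F$ from $F_{A\setminus i}$ by continuing each term $y_j^2$ along its tangent lines outside $[-1,1]$. Then $\bar F$ is convex and $(L+\sqrt n)$-Lipschitz. It is at most $F_{A\setminus i}$, with equality on the cube. Using (9) for $Y$,
$$\mathbb EF_{A\setminus i}(y')\le\mathbb E\bar F(\hat Y)\le F_A(y)-\mathrm{KL}(X_i\|\mathcal N)+O\big((L+\sqrt n)\eta\big).$$
Now apply (6) with $\xi=\hat Y_i$ and $\xi'=X_i$. Inequality (10) then holds up to an error $O((L+\sqrt n)\eta+\sqrt\eta)$. An inverse-polynomial $\eta$ makes the total error over all rounds at most $\lambda/50$.

**Step 5: conclusion.** At the end, $\Gamma=f(y)-\lambda\operatorname{col}(y)$. By (7),
$$\mathbb E\big[f(y)+\lambda\operatorname{fr}(y)\big]\le m+(\lambda-c)n+\lambda/20 .$$
By Markov's inequality, with probability $\Omega(\lambda/n)$,
$$f(y)+\lambda\operatorname{fr}(y)\le m+(\lambda-c)n+\lambda/10\le n+1 .$$
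In that case $\|y\|_K\le1-\zeta$ and $\operatorname{col}(y)\ge(cn-m)/\lambda-1/10$. Success can be checked, so polynomially many repetitions suffice. ∎

### 3.3 Proof of Theorem 1

If $\mathcal E$ is an independent exponential variable of mean $1$, then
$$Z(\lambda,u)=\Pr\big(\sigma|g|\le u+(1-u)\mathcal E/\lambda\big).\tag{11}$$
The distribution function of $|g|$ is concave on $[0,\infty)$. Hence $Z$ is continuous and concave in $u$.

(a) Take $\sigma=1$. The choice $u=1$ gives $c(\lambda)\le\delta_*<1/2$. The choice $u=0$ and Jensen's inequality give $c(\lambda)\le\lambda\,\mathbb E|g|\le\lambda$. Thus $(1,\lambda,c(\lambda))$ is admissible for every $\lambda\le1$.

For $\lambda\ge1$, Jensen's inequality in (11) gives $c(\lambda)=\delta_*$. So $\alpha(\delta)\ge\delta_*-\delta$, and the supremum defining $\alpha(\delta)$ is attained in $[\delta,1]$. Apply Proposition 5 at a maximizer.

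(b) The function $\varphi(\lambda,u)=-\ln Z(\lambda,u)-\lambda\alpha$ is continuous, concave in $\lambda>0$, and convex in $u\in[0,1]$. By Sion's minimax theorem,
$$\min_u\sup_\lambda\varphi=\sup_\lambda\big(c(\lambda)-\lambda\alpha\big)\le\sup_\lambda\min\big\{\lambda,\ \delta-\lambda(\alpha-\alpha(\delta))\big\}<\delta .$$
A minimizer satisfies $u<1$, because $\sup_\lambda\varphi(\lambda,1)=\delta_*$. For this $u$, let
$$K=\Big\{x:\sum_ih_u(x_i)\le\alpha n\Big\}.$$
By Cramér's theorem, $-\frac1n\ln\gamma_n(K)\to\sup_\lambda\varphi(\lambda,u)<\delta$. Since $h_u(\pm1)=1$, no point of $K$ has more than $\alpha n$ coordinates equal to $\pm1$. ∎

### 3.4 Proof of Theorem 2

Take $\sigma=(1+\varepsilon)\sqrt{\pi/2}$ and $c=\lambda=\varepsilon/\sigma^2$. Put $\xi=\sigma|g|$ and $M(s)=\mathbb E\xi e^{-s\xi}/\mathbb Ee^{-s\xi}$.

We have $M(0)=1+\varepsilon$. Also $-M'(s)\le\sigma^2$, because it is the variance of a Gaussian of variance $\sigma^2$ conditioned on a half-line. So $M\ge1$ on $[0,\lambda]$. Consequently
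$$\ln Z(\lambda,0)=-\int_0^\lambda M\le-\lambda,\qquad\partial_uZ(\lambda,0)=\lambda\,\mathbb E(1-\xi)e^{-\lambda\xi}\le0 .$$
By concavity in $u$, the constants are admissible.

Proposition 5, applied to $\sigma K$, gives $\operatorname{fr}(y)\le3.54\,m/\varepsilon+0.1$. Since $\operatorname{fr}(y)$ is an integer, it is at most $4m/\varepsilon$.

For optimality, the set $K=\{\|x\|_1\le(\sqrt{2/\pi}+\eta)n\}$ has measure tending to $1$. If $\sigma<\sqrt{\pi/2}$ and $\eta$ is small, every point of $\sigma K\cap[-1,1]^n$ has $\Omega(n)$ uncolored coordinates. ∎

## 4. Proof of Theorem 3

### 4.1 Setup

For $J\succ0$ and a subspace $U$, let $S(J,U)$ be the covariance of the Gaussian on $U$ with density $\propto e^{-u^TJu/2}$. We have
$$\theta^TS(J,U)\theta=\max_{u\in U}\big(2\langle\theta,u\rangle-u^TJu\big),$$
so $S(J,U)$ decreases when $J$ increases or $U$ shrinks.

Put $P=I+V^TV$, $Q=\{u:Vu\in K\}$ and $\gamma_U=N(0,S(P,U))$. Since $VP^{-1}V^T\preceq I$, Anderson's inequality gives
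$$\gamma_U(Q)\ge t^{-k}=:e^{-m}\qquad\text{for every subspace }U\subseteq H.\tag{12}$$
This is the only measure information we use.

Let $\rho=1+r/k$. Let $\kappa=1$ if $\|V\|_{\rm op}\le1$, and $\kappa=\rho$ otherwise. We must reach $\operatorname{fr}(y)<r+k$ by a displacement in $O(t\sqrt{\rho\kappa})(Q\cap H)$. We may assume $r+k\le n$.

Colored coordinates will never move again and may be deleted. Write $H_y$ for the subspace of $H$ vanishing on the colored coordinates of $y$. Then $\dim H_y\ge\operatorname{fr}(y)-r$.

Two reductions make the instance well conditioned. In both, balls and axes refer to the inner product given by $P$.

**Reduction to $t\le n^{O(1)}$.** If $tQ\cap H_x$ contains a vector of Euclidean length at least $2n^{3/2}$, then moving by at most $1/n$ times that vector colors a new coordinate. All such moves together lie in $tQ$.

Apply ellipsoid approximation to $tQ\cap H_x$, truncated by a polynomially large ball. This either finds such a vector or certifies that $tQ\cap H_x$ lies in a ball of radius $R=n^{O(1)}$. Repeat until the second case occurs. If $\dim H_x<k$, we are done. Otherwise, if $t>R$, the set $Q'=(t/R)Q\cap H_x$ lies in the unit ball, and
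$$\gamma_{H_x}(Q')\ge e^{-1/2}(t/R)^kt^{-k}\ge(2R)^{-k}.$$
Replace $(Q,t)$ by $(Q',2R)$, at the cost of a factor $2$.

**Reduction to inradius $n^{-O(1)}$.** Intersect $Q\cap H$ with the ball of radius $\sqrt{2n}$. By integration along rays, this retains at least half the measure. So (12) holds after doubling $t$.

Compute $E\subseteq Q\cap H\subseteq2n^2E$. Suppose $j$ semiaxes of $E$ are shorter than $1/(2en^2t)$, and let $H'$ be the span of the others. Each short axis confines $Q\cap H$ to a slab of measure at most $1/(et)$. Among parallel sections, the central one has the largest Gaussian measure. Hence
$$t^{-k}\le(et)^{-j}\gamma_{H'}(Q).$$
It follows that $j<k$, and (12) holds on $H'$ with $k'=k-j$, $r'=r+j$ and $t'=te^{-j/k'}$. Since $\rho'/\rho=k/k'\le e^{j/k'}$, the quantity $t\sqrt{\rho\kappa}$ does not increase.

**The penalty.** After these reductions, a stage starting at $x$ uses
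$$f(y)=M\big(\|\Pi_H(y-x)\|_Q/\sigma-1\big)_+,\tag{13}$$
where $\Pi_H$ is the orthogonal projection and $M,\sigma\ge1$ are polynomially bounded. Its Lipschitz constant is polynomial. If $S\preceq\sigma^2S(P,H)$, then $\Phi_S(x)\le m$. If $y\in x+H$ and $f(y)\le M$, then $y-x\in2\sigma Q$.

### 4.2 Coloring all but $O(m+r+1)$ coordinates

For $|\mu|\le1/12$, let $\omega$ have density $1+12\mu\omega$ on $[-\frac12,\frac12]$. Its mean is $\mu$. Put $\xi_\mu=\omega-\mu$.

**Lemma 7.** Suppose $S$ and a vector $a$ vary smoothly, with
$$\dot S=-ww^T,\qquad\dot aa^T+a\dot a^T\preceq ww^T,\qquad aa^T\preceq S.$$
Then $\Phi_S(y;\xi_\mu a)$ is nonincreasing.

*Proof.* The density $p$ of $\xi=\xi_\mu$ takes values in $[\frac12,\frac32]$ on an interval of length $1$. Comparison with the uniform Poincaré inequality gives $\operatorname{Var}\psi(\xi)\le\frac3{\pi^2}\mathbb E\psi'(\xi)^2$.

Integration by parts gives $\mathbb E\xi\psi(\xi)=\mathbb E\tau(\xi)\psi'(\xi)$, where $\tau(x)=p(x)^{-1}\int_x^\infty sp(s)\,ds$. Here $0\le\tau\le\mathbb E|\xi|\le\frac13$.

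As before, assume $f$ is smooth. Write $\mathcal H=\nabla^2\Lambda_S(z+\xi a)\succeq0$. From $S\mathcal HS\preceq S$ and $aa^T\preceq S$ we get $a^T\mathcal Ha\le1$. So $(w^T\mathcal Ha)^2\le w^T\mathcal Hw$. Formula (5) now gives
$$\dot\Phi\le-\tfrac12\mathbb E\,w^T\mathcal Hw+\tfrac16\mathbb E(w^T\mathcal Ha)^2+\mathbb E\,\tau\,\dot a^T\mathcal Ha\le\big(-\tfrac12+\tfrac16+\tfrac16\big)\mathbb E\,w^T\mathcal Hw\le0.\qquad∎$$

**Lemma 8.** One can efficiently reach $\operatorname{fr}(y)=O(m+r+1)$ by a displacement in $O(1)(Q\cap H)$.

*Proof.* Scale the cube and the starting point by $\epsilon=1/600$, leaving $Q$ unchanged. A coordinate is now colored when it equals $\pm\epsilon$. Use (13) with $\sigma=\sqrt5$ and $M=2(m+1)$.

We maintain a point $y$, a diagonal matrix $D$, and numbers $\Delta_1,\dots,\Delta_n$. Initially $y=x$, $D=I$ and all $\Delta_i=0$. At all times,
$$S=S\big(D+\tfrac15V^TV,\ H_y\big).$$

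For $i=1,\dots,n$, if coordinate $i$ is still uncolored, run the following *phase*. Set $D_{ii}=2$ and $\mu=0$. Throughout the phase, put $v=Se_i$, $a=v_iv$ and $W=\xi_\mu a$. Repeat these steps until $i$ is colored or $|\mu|=1/12$:

1. Find a center $z$ of $y$, and put $b=12\int_{-1/2}^{1/2}\omega\,\nabla\Lambda_S\big(z+(\omega-\mu)a\big)\,d\omega$.
2. Update
$$\mu\leftarrow\mu+s,\qquad y\leftarrow y+s(a-Sb),\qquad\Delta_i\leftarrow\Delta_i+s(Sb)_i .$$
Here $s$ is a random endpoint, with mean zero, of the interval of steps that keep $y$ in the cube and $|\mu|\le1/12$.

Between phases, $W=0$. Every move lies in $H_y$, and it colors a coordinate or ends a phase. So there are at most $2n$ moves.

*The potential.* We show that $\Gamma=\Phi_S(y;W)+\frac12\sum_i\Delta_i^2$ does not increase in expectation. During phase $i$ we have $v_i=S_{ii}\le1/2$, and hence $aa^T\preceq S$.

- **Starting a phase.** Raising $D_{ii}$ changes $S$ to $S'$. By the Sherman–Morrison formula, $S-S'=(1+S_{ii})vv^T$, where $v=S'e_i$. Thus $2aa^T\preceq S-S'$. Lemma 7 applies to the path $(S-s(S-S'),\,sa)$ for $0\le s\le1$.

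- **Moving.** The points $z+(\omega-\mu)a$ are unchanged when $(z,\mu)$ becomes $(z+sa,\mu+s)$. The density of $\omega$ is affine in $s$, and $\theta$ becomes $\theta+sb$. So $z+sa$ is a center of the new $y$. By (3), $\Gamma$ is quadratic in $s$, with second derivative $-b^TSb+(Sb)_i^2\le0$. A mean-zero step therefore does not increase $\mathbb E\Gamma$.

- **Coloring a coordinate.** Each newly colored coordinate changes $S$ to $S-ww^T$ for some $w$. Along $S-sww^T$ we have $\dot v=-w_iw$, so
$$\dot aa^T+a\dot a^T=-2v_i\big(w_iv+\tfrac{v_i}2w\big)\big(w_iv+\tfrac{v_i}2w\big)^T+\tfrac{v_i^3}2ww^T\preceq ww^T.$$
Lemma 7 applies again.

- **Ending a phase.** Dropping $W$ does not increase $\Phi$, by Lemma 4(i).

In the implementation, we use the center of a nearby point and estimate $Sb$ within $\eta$ by a vector in $H_y$. The new state is then within $O(\eta)$ of an exact move with the same $s$. Each move changes the estimate for $\Gamma$ by at most $\eta\cdot\operatorname{poly}(n)$, so the total error can be kept below $1$.

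Thus $\mathbb E\Gamma\le m+1$ at the end. With probability at least $1/2$,
$$f(y)+\tfrac12\sum_i\Delta_i^2\le2(m+1).\tag{14}$$
Repeat the stage until this holds. Then $y-x\in2\sqrt5\,Q$.

*Counting uncolored coordinates.* First consider an uncolored $i$ whose final $S_{ii}$ is at least $0.4$. During phase $i$, the number $a_i=S_{ii}^2$ was nonincreasing and stayed in $[0.16,0.25]$. The partial sums of the steps $s$ stayed in $[-\frac1{12},\frac1{12}]$ and ended at $\pm\frac1{12}$. Summation by parts over the phase gives
$$\Big|\sum a_is\Big|\ge\frac{0.16-0.09}{12}>3\epsilon .$$
This sum equals $\Delta_i$ plus the change of $y_i$ during the phase. Hence $|\Delta_i|\ge\epsilon$. By (14), there are $O(m+1)$ such coordinates.

Let $B$ be the set of the other uncolored coordinates. Put $J=D+\frac15V^TV$ and $S'=S(J,H\cap\mathbb R^B)$. Then $S'\preceq S$ and $S'\preceq\frac12I_B$. Therefore
$$|B|-r\le\dim(H\cap\mathbb R^B)=\operatorname{tr}(JS')\le2\cdot0.4\,|B|+\tfrac1{10}|B|.$$
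So $|B|\le10r$. ∎

### 4.3 The last coordinates

**Lemma 9.** Let $\operatorname{fr}(x)\le N$, and let $\ell\ge k$ be an integer. One can efficiently reach $\operatorname{fr}(y)<r+\ell$ by a displacement in $O\big(e^{m/\ell}\sqrt{\kappa N/\ell}\big)(Q\cap H)$.

*Proof.* Delete the colored coordinates. We may assume that $N$ is the remaining dimension and that $\ell\le N$. Put
$$\beta=\ell/N,\qquad\sigma=13e^{3+m/\ell}\sqrt{\kappa/\beta},\qquad M=m+\ell+1 .$$
Use the penalty (13), the covariance $S=\sigma^2S(P,H_y)$, and the potential $\Gamma=\Phi_S(y)-\beta|y|^2$. Initially $\Gamma\le m$, and always $\Gamma\ge-\ell$.

Let $X\sim\nu$ be as in Lemma 4(ii), and fix an orthonormal basis of $H_y$. Suppose some basis vector $w$ satisfies $\mathbb E|\langle w,X-y\rangle|\ge2/\sqrt\beta$. Let $\psi$ be $\operatorname{sign}\langle w,X-y\rangle$ minus its mean. Then $u=\mathbb E\psi X$ lies in $H_y$ and has length at least $2/\sqrt\beta$.

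For $|s|\le1/2$, the measure $\nu_s=(1+s\psi)\nu$ has mean $y+su$ and satisfies $\mathrm{KL}(\nu_s\|\nu)\le s^2$. Centering the reference Gaussian at the mean of $\nu_s$ only lowers relative entropy. So (4) gives
$$\Gamma(y+su)\le\Gamma(y)+s\langle\theta-2\beta y,u\rangle-3s^2 .$$
Choose the sign of $s$ to make the linear term nonpositive. Move until $|s|=1/2$ or a new coordinate is colored. Shrinking $H_y$ does not increase $\Gamma$, by Lemma 4(iii). Each move colors a coordinate or lowers $\Gamma$ by $3/4$, so there are polynomially many moves.

Estimating these quantities to inverse-polynomial accuracy keeps the total error below $1$. It also ensures that we stop only when every basis vector satisfies $\mathbb E|\langle w,X-y\rangle|\le4/\sqrt\beta$. At that point $f(y)\le\Phi_S(y)\le M$, so $y-x\in2\sigma Q$.

It remains to show that $p=\dim H_y$ is less than $\ell$. Suppose $p\ge\ell$. A real random variable with mean absolute value at most $a$ has differential entropy at most $\ln(2ea)$. By subadditivity, $\nu$ has entropy at most $p\ln(8e/\sqrt\beta)$.

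The restriction of the quadratic form $P$ to $H_y$ has average eigenvalue at most
$$1+\min\big\{\|V\|_{\rm op}^2,\ (p+r)/p\big\}\le2\kappa .$$
By the AM–GM inequality, the density of $N(y,S)$ on $y+H_y$ is at most $(\kappa/(\pi\sigma^2))^{p/2}$. Consequently
$$\Phi_S(y)\ge\mathrm{KL}(\nu\|N(y,S))\ge p\ln\frac{\sigma\sqrt{\pi\beta/\kappa}}{8e}\ge p\Big(3+\frac m\ell\Big)\ge m+3\ell\ge M+1,$$
a contradiction. ∎

### 4.4 Conclusion

Recall that $m=k\ln t$. We run three stages.

1. Lemma 8 leaves $O(k(\rho+\ln t))$ coordinates uncolored, at dilation $O(1)$.
2. Lemma 9 with $\ell=2k$ leaves fewer than $r+2k$, at dilation $O(\sqrt{t\kappa(\rho+\ln t)})$. This is $O(t\sqrt{\rho\kappa})$.
3. Lemma 9 with $\ell=k$ and $N=r+2k$ leaves fewer than $r+k$, at dilation $O(t\sqrt{\rho\kappa})$.

Adding the three displacements proves the upper bounds.

For the lower bounds, let $q=\lfloor\rho\rfloor$ and $x=0$. Among the first $r+k$ coordinates, choose $k$ disjoint blocks of size $q$. Let $H$ consist of the vectors that are constant on each block and vanish on the rest of the first $r+k$ coordinates. Then $H$ has codimension $r$. Any $y\in H\cap[-1,1]^n$ with $\operatorname{fr}(y)<r+k$ equals $1$ or $-1$ on an entire block.

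Choose $s$ with $\Pr(|g|\le s)=1/t$. For $t\ge2$ we have $s\le2/t$.

- Let $V$ map $y$ to its $k$ block sums, and let $K=[-s,s]^k$. Then $\gamma_k(K)=t^{-k}$, and the required dilation is at least $q/s\ge t\rho/4$.
- Let $V=I$, and let $K$ be the set where every block sum has absolute value at most $s\sqrt q$. Then $\gamma_n(K)=t^{-k}$, and the required dilation is at least $\sqrt q/s\ge t\sqrt\rho/3$.

This completes the proof of Theorem 3. ∎
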